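\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Effective bounds for Diophantine triples]{Effective bounds for Diophantine triples in linear recurrence sequences of Pisot type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs, Hutle and Luca proved, under a condition on the order or on the leading coefficient, that a linear recurrence sequence of Pisot type contains only finitely many Diophantine triples. Their proof gives no bound for the triples. We remove the conditions and show that all triples lie below an effectively computable bound, apart from a number of exceptions which is bounded in terms of the order alone. There are no exceptions if the second largest root is real or if the Pisot number is a cubic unit. In particular, the Tribonacci Diophantine triples can be effectively determined.
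\end{abstract}

\maketitle

\section{Introduction}

A Diophantine $m$-tuple is a set of $m$ positive integers in which any two distinct elements have a product one less than a square. Quadruples were known to Fermat and Euler. Dujella \cite{Du} showed that the number of quintuples is finite, and He, Togb\'e and Ziegler \cite{HTZ} showed that it is zero.

One may replace the squares by the values of a linear recurrence sequence of integers $(F_n)_{n\ge0}$. A \emph{Diophantine triple} in this sequence then consists of integers $1\le a<b<c$ for which
\begin{equation}\label{eq:1}
ab+1=F_x,\qquad ac+1=F_y,\qquad bc+1=F_z
\end{equation}
with some indices $x,y,z\ge0$. Quadruples are defined in the same way. Fuchs, Luca and Szalay \cite{FLS} proved that the number of triples is finite for non-degenerate binary recurrences of positive discriminant, with exceptions such as $2^n+1$. Luca and Szalay \cite{LS1,LS2} solved \eqref{eq:1} completely for the Fibonacci and the Lucas numbers.

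For the Tribonacci sequence
$$
T_0=T_1=0,\quad T_2=1,\quad T_{n+3}=T_{n+2}+T_{n+1}+T_n,
$$
G\'omez Ruiz and Luca \cite{GL} ruled out quadruples, and Fuchs, Hutle, Irmak, Luca and Szalay \cite{FHILS} proved that there are only finitely many triples. The latter result was extended to the $k$-generalized Fibonacci numbers in \cite{FHLS}. An analogue for polynomials is given in \cite{FH}.

The work closest to ours is that of Fuchs, Hutle and Luca \cite{FHL} on sequences of \emph{Pisot type}. These are the non-zero integer recurrences whose characteristic roots $\alpha=\alpha_1,\alpha_2,\dots,\alpha_k$ are simple and form the set of conjugates of a Pisot number of degree $k\ge2$. We always number the roots so that
$$
\alpha>1>|\alpha_2|\ge\dots\ge|\alpha_k|.
$$
Then $F_n=f_1\alpha_1^n+\dots+f_k\alpha_k^n$, where $f=f_1$ is a non-zero element of $\Q(\alpha)$ and the $f_i$ are its corresponding conjugates. Put $K=\Q(\alpha_1,\dots,\alpha_k)$. In \cite{FHL} the number of triples is shown to be finite if neither $f$ nor $f\alpha$ is a square in $K$, or if $k\ge5$ and $\alpha$ is not a unit, or if $k\ge6$. (We quote the arXiv version. To our knowledge the journal version lowers these thresholds to $2$ and $4$, which still leaves a condition on cubic units.) The proofs in \cite{FHILS,FHLS,FHL} derive a contradiction from an infinite set of triples by the Subspace theorem, and they give no bound for $c$.

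We shall prove the following.
\begin{itemize}
\item Every sequence of Pisot type has only finitely many triples. All of its quadruples, and all but at most $k^{(4k)^{10}}$ of its triples, lie below an effectively computable bound.
\item All triples lie below such a bound if $\alpha_2$ is real or if $\alpha$ is a cubic unit.
\item For every $\alpha$, almost all initial values give a sequence without triples.
\end{itemize}

For example, the second statement applies with arbitrary initial values to all totally real Pisot numbers, whatever their degree. It applies to $X^3-X^2-X-1$, and so makes the theorem of \cite{FHILS} effective. It also applies to $X^3-X-1$, where for the initial values $6,-9,2$ even the finiteness was left open in \cite{FHL}.

The earlier proofs expand $a$, $b$ and $c$ into infinite series, by a method going back to Corvaja and Zannier \cite{CZ}. We look at $a^2$ instead. It turns out to differ by less than $1$ from $F_{x+y-z}$, so the two integers are equal. This step is elementary and in the spirit of Runge's method. We treat the resulting equation by linear forms in logarithms to bound its solutions, and as a unit equation to count them.

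\section{The results}

The first theorem has no hypothesis on the order, the norm of $\alpha$ or the initial values.

\begin{theorem}\label{th:1}
Let $(F_n)_{n\ge0}$ be of Pisot type and of order $k\ge2$. There is a constant $C$, effectively computable in terms of the sequence, with the following properties.
\begin{itemize}
\item[(i)] Every solution of \eqref{eq:1} with $c>C$ satisfies $x+y>z$ and
$$
a^2=F_{x+y-z}.
$$
\item[(ii)] No Diophantine quadruple in the sequence has an element larger than $C$.
\item[(iii)] At most $k^{(4k)^{10}}$ Diophantine triples in the sequence have $c>C$.
\end{itemize}
In particular, the sequence has only finitely many Diophantine triples.
\end{theorem}

Parts (i) and (ii) are proved in Section \ref{sec:pisot}, and part (iii) in Section \ref{sec:count}. For many Pisot numbers the exceptions in (iii) can be removed.

\begin{theorem}\label{th:2}
Let $(F_n)_{n\ge0}$ be of Pisot type, and suppose that one of the following holds:
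\begin{itemize}
\item[(i)] $\alpha_2$ is real;
\item[(ii)] $k=3$ and $\alpha$ is a unit;
\item[(iii)] the characteristic polynomial is congruent to $X^k$ modulo some prime.
\end{itemize}
Then $c$ is bounded, for all solutions of \eqref{eq:1}, by a constant which is effectively computable in terms of the sequence.
\end{theorem}

The proof is in Section \ref{sec:eff}. We have not been able to obtain this conclusion for every Pisot number, and we indicate the obstacle at the end of that section. However, for each $\alpha$ it can only concern a sparse set of initial values, as we show in Section \ref{sec:generic}.

\begin{theorem}\label{th:3}
Let $\alpha$ be a Pisot number of degree $k\ge2$. There is $\gamma>0$ such that, for all sufficiently large $H$, at most $H^{k-\gamma/\log\log H}$ integer vectors $(F_0,\dots,F_{k-1})\in[-H,H]^k$ give a sequence which has a Diophantine triple.
\end{theorem}

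Finally, for the Tribonacci sequence part (i) of Theorem \ref{th:1} holds without a restriction on $c$. This is checked in Section \ref{sec:trib}.

\begin{theorem}\label{th:4}
If $(a,b,c)$ is a Diophantine triple in $(T_n)_{n\ge0}$, then $a^2=T_w$ for some $w>18$.
\end{theorem}

Peth\H{o} \cite[Problem 1]{Pe} asked whether $T_{18}=103^2$ is the largest square in this sequence. A positive answer would thus imply that there is no Tribonacci Diophantine triple. According to a computation of Noe reported in \cite{OEIS}, there is no further square among the first $10^9$ terms.

\section{Some useful lemmas}

Up to the end of Section \ref{sec:count}, all constants, including those implied by $O$, $\ll$ and $\gg$, are effectively computable and depend only on the sequence. A quantity is \emph{large} if it exceeds such a constant, which we may increase finitely many times. We write $h$ for the absolute logarithmic height and put
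$$
\rho=|\alpha_2|,\qquad \ve_n=F_n-f\alpha^n=\sum_{i=2}^kf_i\alpha_i^n=O(\rho^n).
$$
From $1\le|\alpha_1\cdots\alpha_k|\le\alpha\rho^{k-1}$ we get $\rho\ge1/\alpha$, with equality only if $\alpha$ is a quadratic unit.

We need three known results.

\begin{lemma}[Mignotte \cite{Mi}]\label{le:mi}
If $\alpha_1^{e_1}\cdots\alpha_k^{e_k}=1$ with integers $e_i$, then $e_1=\dots=e_k$.
\end{lemma}

\begin{lemma}[Baker's theory, see Matveev \cite{Ma}]\label{le:baker}
Let $\gamma_1,\dots,\gamma_m$ be non-zero elements of a number field of degree $D$ contained in $\C$, and let $b_1,\dots,b_m$ be integers of absolute value at most $B$, where $B\ge3$. If $\Lambda=\gamma_1^{b_1}\cdots\gamma_m^{b_m}-1\ne0$, then
$$
\log|\Lambda|\ge-C(m,D)\log B\prod_{i=1}^m(1+h(\gamma_i)),
$$
where $C(m,D)$ is effectively computable in terms of $m$ and $D$.
\end{lemma}

\begin{lemma}[{Amoroso and Viada \cite[Theorem 6.2]{AV}}]\label{le:av}
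Let $a_1,\dots,a_n\in\C^*$, and let $\Gamma$ be a subgroup of $(\C^*)^n$ of rank $r$. The equation $a_1x_1+\dots+a_nx_n=1$ has at most $(8n)^{4n^4(n+r+1)}$ solutions in $\Gamma$ for which no non-empty subsum on the left vanishes.
\end{lemma}

The first two have the following familiar consequence.

\begin{lemma}\label{le:eps}
The only roots of modulus $\rho$ are $\alpha_2$ and $\overline{\alpha}_2$. There is a constant $C_1$ such that $|\ve_n|\ge\rho^nn^{-C_1}$ for large $n$.
\end{lemma}

\begin{proof}
If $|\alpha_j|=\rho$, then $\alpha_j\overline{\alpha}_j=\alpha_2\overline{\alpha}_2$. This relation does not involve $\alpha_1$, so it is trivial by Lemma \ref{le:mi}. This gives the first assertion, and also the second if $\alpha_2$ is real. Otherwise $\alpha_3=\overline{\alpha}_2$ and
$$
\ve_n=f_2\alpha_2^n\bigl(1+(f_3/f_2)(\alpha_3/\alpha_2)^n\bigr)+O(\rho_1^n)
$$
for some $\rho_1<\rho$. By Lemma \ref{le:mi} the number $\alpha_3/\alpha_2$ is not a root of unity, so it has positive height, and the bracket is non-zero for large $n$. Now apply Lemma \ref{le:baker}.
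\end{proof}

\section{Applying the Pisot property}\label{sec:pisot}

If $f<0$, then $F_n<0$ for large $n$ and $c$ is bounded. So we assume $f>0$. The sequence is then strictly increasing for large $n$. We call a solution of \eqref{eq:1} large if $c$ is large, and we put
$$
u=z-y,\qquad v=y-x,\qquad w=x+y-z=x-u,\qquad \eta_n=1-\ve_n.
$$
In this notation \eqref{eq:1} reads
\begin{equation}\label{eq:2}
f\alpha^x=ab+\eta_x,\qquad f\alpha^y=ac+\eta_y,\qquad f\alpha^z=bc+\eta_z.
\end{equation}
The last two equations give
\begin{equation}\label{eq:theta}
c\,(b-a\alpha^u)=\eta_y\alpha^u-\eta_z.
\end{equation}
Also $f\alpha^w=(ab+\eta_x)(ac+\eta_y)/(bc+\eta_z)$, and therefore
\begin{equation}\label{eq:delta}
\begin{split}
\Delta:=f\alpha^w-a^2&=\frac{\eta_x(ac+\eta_y)+ab\eta_y-a^2\eta_z}{bc+\eta_z}\\
&=\eta_x\alpha^{-u}+\frac{ab}{f\alpha^z}\Bigl(\eta_y-\frac ab\,\eta_z\Bigr).
\end{split}
\end{equation}

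We begin with a variant of the norm argument in \cite[Proposition 1]{FHILS}. It does not use the first equation of \eqref{eq:1}.

\begin{lemma}\label{le:norm}
If $c$ is large, then $u\ge1$, $0<b-a\alpha^u<2/a$ and $c\le(2b)^k$.
\end{lemma}

\begin{proof}
Since $F_z>F_y>c$, the indices $y,z$ are large and $u\ge1$. As $\eta_y$ and $\eta_z$ are close to $1$, the right-hand side of \eqref{eq:theta} lies strictly between $0$ and $2\alpha^u$. Hence $\theta=b-a\alpha^u$ is positive, and
$$
\theta<\frac{2\alpha^u}{c}<\frac{2b}{ac}<\frac2a.
$$
The norm of $\theta$ is a non-zero integer, and $|b-a\alpha_i^u|<2b$ for $i\ge2$. Thus $1\le(2b/c)(2b)^{k-1}$.
\end{proof}

So in a large solution $b$ and $x$ are large as well, and $v\ge1$. We come to the main step, which contains Theorem \ref{th:1}(i).

\begin{lemma}\label{le:main}
An upper bound for $w$ yields an effectively computable upper bound for $c$. Every large solution has large $w$ and satisfies $a^2=F_w$,
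\begin{equation}\label{eq:size}
\tfrac12<\alpha^u|\ve_w|<3,
\end{equation}
and
\begin{equation}\label{eq:key}
\alpha^u\ve_w+1+\alpha^{-v}=O(\rho^w).
\end{equation}
\end{lemma}

\begin{proof}
Take a large solution. By \eqref{eq:2},
$$
\frac{ab}{f\alpha^z}=\alpha^{-u-v}\bigl(1+O(\alpha^{-x})\bigr),\qquad
\frac ab=\frac{ac}{bc}=\alpha^{-u}\bigl(1+O(\alpha^{-x})\bigr).
$$
The numbers $\eta_x,\eta_y,\eta_z$ are $1+O(\rho^x)$, and $\alpha^{-1}\le\rho$. So \eqref{eq:delta} becomes
\begin{equation}\label{eq:asym}
\alpha^u\Delta=1+\alpha^{-v}-\alpha^{-u-v}+O(\rho^x).
\end{equation}
Since $x$ is large, $\frac12<\alpha^u\Delta<3$. We also get
$$
\Delta=1-(1-\alpha^{-u})(1-\alpha^{-u-v})+O(\rho^x),
$$
and hence
\begin{equation}\label{eq:gap}
0<\Delta<1-\kappa,\qquad\text{where}\quad\kappa=\tfrac12(1-\alpha^{-1})^2.
\end{equation}

Suppose that $w\le W$. Only finitely many pairs of integers $(w,a)$ satisfy $w\le W$ and $1\le a^2<f\alpha^w$, and they can be listed. So $\Delta$ has a computable positive lower bound. Since $\alpha^u\Delta<3$, this bounds $u$, then $x=w+u$, then $b$, and finally $c$ by Lemma \ref{le:norm}. This proves the first assertion.

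We may therefore assume that $w$ is large, so that $|\ve_w|<\kappa$. By \eqref{eq:gap} the integer $F_w-a^2=\Delta+\ve_w$ lies strictly between $-1$ and $1$. Thus $a^2=F_w$ and $\Delta=-\ve_w$, which gives \eqref{eq:size}. In particular $\alpha^{-u}<2|\ve_w|\ll\rho^w$, and \eqref{eq:key} follows from \eqref{eq:asym} because $x>w$.
\end{proof}

\begin{lemma}\label{le:unique}
A large solution is determined by $a$ and $b$. At most seven large solutions have the same value of $w$.
\end{lemma}

\begin{proof}
Since $x$ and $w$ are large, they are determined by $F_x=ab+1$ and $F_w=a^2$. Then so is $u=x-w$. By \eqref{eq:2} and \eqref{eq:theta},
$$
f\alpha^y=ac\,\bigl(1+O(\rho^x)\bigr)=\frac{a(\alpha^u-1)}{b-a\alpha^u}\bigl(1+O(\rho^x)\bigr).
$$
For large $x$ this leaves only one value of $y$, and hence of $c$ and $z$.

Now let $w$ be given. It determines $a$. Every Pisot number exceeds $1.32$ (Siegel \cite{Si}) and $1.32^7>6$, so \eqref{eq:size} allows at most seven values of $u$. Each of them determines $b=(F_{w+u}-1)/a$.
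\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}(ii)]
Let $a<b<c<d$ be a quadruple with $d$ large. Lemma \ref{le:norm}, applied to $(a,b,d)$, gives $c>b\ge d^{1/k}/2$. So both $(a,b,c)$ and $(a,b,d)$ are large, contrary to Lemma \ref{le:unique}.
\end{proof}

The wording of \cite{FHL} also admits $\alpha<-1$. In that case choose $e\in\{0,1\}$ with $f\alpha^e>0$. The sequence $(F_{2n+e})_{n\ge0}$ is of Pisot type, with root $\alpha^2$ and order $k$. If $c$ is large, then $y\equiv z\equiv e\pmod2$. Lemma \ref{le:norm} for the subsequence shows that $b$ and $x$ are large, so $x\equiv e\pmod 2$ too. Hence Theorems \ref{th:1} and \ref{th:2} carry over to this case.

\section{Linear recurrences with an effective bound}\label{sec:eff}

In this section we prove Theorem \ref{th:2}. We take a large solution. By Lemma \ref{le:main} it is enough to bound $w$.

\medskip
\noindent{\bf Case 1.} The characteristic polynomial is congruent to $X^k$ modulo a prime $p$.
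\medskip

Then $p\mid F_n$ for all $n\ge k$. If $w\ge k$, then $p$ divides both $a^2=F_w$ and $ab+1=F_x$, which is impossible.

\medskip
\noindent{\bf Case 2.} $\alpha$ is a quadratic unit.
\medskip

Here $|\alpha_2|=\alpha^{-1}$ and $\ve_w=f_2\alpha_2^w$, so \eqref{eq:size} gives $u=w+O(1)$. Consider the rational integer
$$
b-a(\alpha^u+\alpha_2^u)=(b-a\alpha^u)-a\alpha_2^u.
$$
Since $\alpha^{w/2}\ll a\ll\alpha^{w/2}$, Lemma \ref{le:norm} shows that it is $O(\alpha^{-w/2})$, so it vanishes. As $b-a\alpha^u>0$, we get $b-a\alpha^u=a\alpha^{-u}$. Now \eqref{eq:2} and \eqref{eq:theta} give
$$
(f\alpha^y-\eta_y)\alpha^{-u}=\alpha^u-\alpha^u\ve_y-\eta_z.
$$
We have $\alpha^u|\ve_y|\ll\alpha^{u-y}<\alpha^{-w}$, and therefore
$$
\alpha^u\bigl(1-f\alpha^{y-2u}\bigr)=1+O(\alpha^{-w}).
$$
Thus $0<1-f\alpha^{y-2u}<2\alpha^{-u}$. But among the numbers $1-f\alpha^n$ with $n\in\Z$ there is a least positive one, and it is computable. This bounds $u$, and hence $w$.

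\medskip
\noindent{\bf Case 3.} Either $\alpha_2$ is real and $\alpha$ is not a quadratic unit, or $\alpha_2$ is non-real and $\alpha$ is a cubic unit.
\medskip

Write $\rho=\alpha^{-\tau}$. Then $0<\tau<1$, and \eqref{eq:size} and Lemma \ref{le:eps} give
\begin{equation}\label{eq:u}
u=\tau w+O(\log w).
\end{equation}
In particular $u<w$. Put $X=f_2\alpha_2^w\alpha^u$. By \eqref{eq:size} we have $|X|\gg1$. Since $h(\alpha_2)=h(\alpha)>0$, we also have
\begin{equation}\label{eq:hX}
h(X)\ge(w-u)h(\alpha)-h(f)\gg w.
\end{equation}
Let $Y=X$ if $\alpha_2$ is real, and $Y=X+\overline X$ otherwise. In the real case, Lemma \ref{le:eps} and \eqref{eq:size} show that $\alpha^u\ve_w-Y$ is exponentially small in $w$. In the non-real case it is zero. So by \eqref{eq:key} there is a constant $\delta>0$ with
\begin{equation}\label{eq:Y}
|Y+1+\alpha^{-v}|\ll e^{-\delta w}.
\end{equation}

We claim that there is a constant $C_2$ such that
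\begin{equation}\label{eq:claim}
\log|Y+s|\ge-C_2\,(h(s)+\log w)\log w
\end{equation}
for all non-zero $s\in\Q(\alpha)$ with $h(s)\le(\log w)^3$.

If $\alpha_2$ is real, then $Y+s=X(1-\xi/X)$ with $\xi=-s$. If $\alpha_2$ is non-real, then $\alpha|\alpha_2|^2=1$, so $\tau=1/2$ and
$$
X\overline X=f_2f_3\,\alpha^{2u-w}.
$$
By \eqref{eq:u} this number has height $O(\log w)$. Let $\xi,\xi'$ be the roots of the polynomial $Z^2+sZ+X\overline X$. Evaluating it at $Z=X$ and dividing by $X$, we find
$$
Y+s=X(1-\xi/X)(1-\xi'/X).
$$
In both cases $\xi$ is non-zero, has degree at most $2$ over $K$, and satisfies $h(\xi)\ll h(s)+\log w$. By \eqref{eq:hX} we have $\xi\ne X$, since $w$ is large. Lemma \ref{le:baker}, applied to
$$
\xi/X-1=(\xi/f_2)\,\alpha_2^{-w}\alpha^{-u}-1
$$
with $B=w$, gives $\log|1-\xi/X|\ge-C_3(h(s)+\log w)\log w$. The same holds for $\xi'$. As $|X|\gg1$, this proves \eqref{eq:claim}.

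First take $s=1$. By \eqref{eq:Y} we have $|Y+1|\ll\alpha^{-v}+e^{-\delta w}$, so \eqref{eq:claim} gives $\min(v,w)\ll(\log w)^2$. Since $w$ is large, $v\ll(\log w)^2$. Now take $s=1+\alpha^{-v}$, which has height $O((\log w)^2)$. Then \eqref{eq:Y} and \eqref{eq:claim} give $w\ll(\log w)^3$. This bounds $w$ and proves Theorem \ref{th:2}.\hfill$\square$

\medskip

For any $\alpha$ with non-real $\alpha_2$, the estimate \eqref{eq:Y} still holds with $Y=X+\overline X$. But unless $\alpha$ is a cubic unit, $\alpha$ and $|\alpha_2|$ are multiplicatively independent by Lemma \ref{le:mi}, and $X\overline X$ has height of order $w$. We then have no effective lower bound of the required strength for $|X+\overline X+1|$. This happens, for example, for the $4$-generalized Fibonacci numbers.

\section{Linear recurrences of arbitrary order}\label{sec:count}

We now prove Theorem \ref{th:1}(iii). For $k=2$ there are no large solutions, by Theorem \ref{th:2}(i). So let $k\ge3$. By Lemma \ref{le:main} every large solution satisfies
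\begin{equation}\label{eq:unit}
(F_x-1)(F_y-1)-F_w(F_z-1)=0.
\end{equation}
Insert the Binet formula and multiply out without collecting terms. This gives a sum of $m=(k+1)(2k+1)$ terms $\lambda_l\chi_l(\mathbf n)$, where $\mathbf n=(x,y,z)$, the $\lambda_l\in K^*$ are fixed, and the $\chi_l\colon\Z^3\to K^*$ are fixed homomorphisms.

For each large solution choose a partition of the $m$ terms into minimal vanishing subsums, which we call blocks. The \emph{type} of the solution consists of this partition and of all the quotients $\chi_l(\mathbf n)/\chi_{l'}(\mathbf n)$ with $l,l'$ in the same block. If we divide a block of $n+1$ terms by one of its terms, we can apply Lemma \ref{le:av} with $r\le3$. So the quotients in this block can be chosen in at most $(8m)^{20n^5}$ ways. Hence there are at most $m^m(8m)^{20m^5}$ types.

\begin{lemma}\label{le:type}
Two large solutions of the same type have the same value of $w$.
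\end{lemma}

\begin{proof}
As in \cite{FHL}, we use Lemma \ref{le:mi} to pass to Laurent polynomials. Let $(w,x,y,z)$ be $(n_0,n_1,n_2,n_3)$ for the first solution and $(n_0+d_0,\dots,n_3+d_3)$ for the second. Then
\begin{equation}\label{eq:sums}
n_1+n_2=n_0+n_3,\qquad d_1+d_2=d_0+d_3.
\end{equation}
In the ring $R=K[t_1^{\pm1},\dots,t_{k-1}^{\pm1}]$ put $t_k=(t_1\cdots t_{k-1})^{-1}$ and
$$
P_j=\sum_{i=1}^kf_i\alpha_i^{n_j}t_i^{d_j}\qquad(j=0,1,2,3).
$$
Each $\chi_l(d_1,d_2,d_3)$ is given as a product of powers of the $\alpha_i$. Let $M_l$ be the same product of powers of the $t_i$. Since the types agree, $\chi_l(d_1,d_2,d_3)$ is constant on each block. By Lemma \ref{le:mi} and $t_1\cdots t_k=1$, so is $M_l$. Hence $\sum_l\lambda_l\chi_l(n_1,n_2,n_3)M_l=0$, that is,
\begin{equation}\label{eq:poly}
(P_1-1)(P_2-1)=P_0(P_3-1).
\end{equation}

Suppose that $d_0\ne0$. If $d_1=d_2=0$, the left-hand side of \eqref{eq:poly} is the non-zero constant $a^2bc$, so $P_0$ is a unit of $R$. This is false, because $P_0$ consists of $k$ distinct monomials. So $(d_1,d_2)\ne(0,0)$. Write \eqref{eq:poly} as
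$$
P_1P_2-P_0P_3=P_1+P_2-P_0-1.
$$
On the left the diagonal terms cancel, by \eqref{eq:sums}. There remain the monomials $t_i^{d_1}t_j^{d_2}$ and $t_i^{d_0}t_j^{d_3}$ with $i\ne j$, and none of them equals $1$ since $k\ge3$. So the left-hand side has constant term $0$. The constant term on the right is $F_x-1=ab$ if $d_1=0$, it is $F_y-1=ac$ if $d_2=0$, and it is $-1$ otherwise. This contradiction shows that $d_0=0$.
\end{proof}

For $k\ge3$ we have $m\le4k^2$ and $8m\le k^6$. By Lemmas \ref{le:unique} and \ref{le:type}, the number of large solutions is therefore at most
$$
7m^m(8m)^{20m^5}\le(8m)^{21m^5}\le k^{126\cdot4^5k^{10}}\le k^{(4k)^{10}}.
$$
This completes the proof of Theorem \ref{th:1}.\hfill$\square$

\section{Linear recurrences with generic initial values}\label{sec:generic}

We prove Theorem \ref{th:3} by a sieve, using only that \eqref{eq:1} makes
$$
G=(F_x-1)(F_y-1)(F_z-1)
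$$
a square. Constants now depend only on $\alpha$. Put $N=\log H/\log4$.

We first find many primes modulo which the sequences have a short common period, following an argument of Erd\H{o}s \cite{Er}. Let $0<\delta<1/2$. By the upper bound sieve (see \cite{HR}), for $j\le N^{1/2}$ the number of primes $p\le N$ such that $(p-1)/j$ is prime is $O(N/(\varphi(j)(\log N)^2))$, with an absolute constant. Sum this over $j\le N^\delta$. For $N$ large in terms of $\delta$, we see that $O(\delta N/\log N)$ primes $p\le N$ have a prime factor of $p-1$ exceeding $N^{1-\delta}$.

The primes which split completely in $K$ have positive density. So we can fix $\delta$ in such a way that, for large $N$, there is a set $\mathcal P$ of $\gg N/\log N$ primes $p$ with the following properties: $1000<p\le N$, the characteristic polynomial has $k$ distinct non-zero roots in $\mathbb F_p$, and $p-1$ divides
$$
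L=\prod_{\substack{q\le N^{1-\delta}\\ q\ \mathrm{prime}}}q^{\lfloor\log N/\log q\rfloor}.
$$
Note that $\log L\le N^{1-\delta}\log N$. Modulo $p\in\mathcal P$, the term $F_n$ is a non-zero linear form in $\mathbf F=(F_0,\dots,F_{k-1})$ which depends only on $n$ modulo $L$.

Fix $x,y,z$ modulo $L$, and let $p\in\mathcal P$. The proportion of $\mathbf F\in\mathbb F_p^k$ with $F_xF_yF_z=0$ is at most $3/p$. The other vectors fall into orbits $\{\lambda\mathbf F:\lambda\in\mathbb F_p^*\}$, and on each orbit $G$ is a cubic polynomial in $\lambda$. By the Hasse--Weil bound, the sum of the Legendre symbols of the values of a cubic has modulus at most $2\sqrt p$. So $G$ is a square for at most $p/2+\sqrt p+3/2$ values of $\lambda$. Altogether, $G$ is a square for at most two thirds of all $\mathbf F\in\mathbb F_p^k$.

Let $Q$ be the product of the primes in $\mathcal P$, so that $Q\le4^N=H$. By the Chinese remainder theorem, the vectors $\mathbf F$ which admit a triple lie in at most $L^3(2/3)^{|\mathcal P|}Q^k$ classes modulo $Q$. Each class has at most $(3H/Q)^k$ elements in $[-H,H]^k$. Since $\log L=o(|\mathcal P|)$ and $|\mathcal P|\gg\log H/\log\log H$, the theorem follows.\hfill$\square$

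\section{Proof of Theorem \ref{th:4}}\label{sec:trib}

For the Tribonacci sequence we have $\alpha=1.839286\ldots$, $f=1/(3\alpha^2-2\alpha-1)$ and $|\ve_n|<0.71\cdot0.74^n$. In any solution $T_x\ge3$, so $5\le x<y<z$, and $\eta_x,\eta_y,\eta_z$ lie between $0.84$ and $1.16$. The identities \eqref{eq:theta} and \eqref{eq:delta} hold for all solutions. In \eqref{eq:delta} we have $0<ab/(f\alpha^z)<\alpha^{-u-1}$, and the last bracket lies between $-0.32$ and $1.16$. Hence
\begin{equation}\label{eq:trib}
0.66<\alpha^u\Delta<1.8.
\end{equation}
In particular $0<\Delta<0.98$. So $a^2=\lfloor f\alpha^w\rfloor$, and $w\ge3$. If $w>18$, then $|\ve_w|<0.02$, and the integer $T_w-a^2=\Delta+\ve_w$ vanishes, as claimed.

For $w=3,\dots,18$ the values of $\lfloor f\alpha^w\rfloor$ are
$$
1,\,2,\,3,\,7,\,13,\,23,\,44,\,80,\,148,\,274,\,503,\,926,\,1705,\,3135,\,5767,\,10609.
$$
Only the first and the last are squares.

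If $w=3$, then $a=1$ and $\Delta=0.1374\ldots$, so $u\in\{3,4\}$ by \eqref{eq:trib}. For $u=3$ we get $b=T_6-1=6<\alpha^3$, although the right-hand side of \eqref{eq:theta} is positive. For $u=4$ we get $b=T_7-1=12$, and \eqref{eq:theta} gives
$$
c<\frac{1.16\,\alpha^4-0.84}{12-\alpha^4}<23.
$$
Then $T_y=c+1$ lies strictly between $T_7=13$ and $T_8=24$, which is impossible.

If $w=18$, then $a=103$ and $\Delta=0.002887\ldots$, so $u\in\{9,10\}$ and $x\in\{27,28\}$. But $T_{27}\equiv18$ and $T_{28}\equiv56\pmod{103}$, whereas $T_x=ab+1\equiv1\pmod{103}$. This proves the theorem.\hfill$\square$

\end{document}
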